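\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\comp}{\circ}
\newcommand{\vt}{\vartheta}
\newcommand{\vtL}{\vartheta^{\mathrm{L}}}
\newcommand{\I}{\mathds{1}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\hh}[1]{\widehat{#1}}
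\newcommand{\Linf}{L^\infty}
\newcommand{\B}{\mathrm{B}}

\numberwithin{equation}{section}

\title[Braided comultiplication: a short proof]{Braided comultiplication for quantum groups with projection: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasprzak and So{\l}tan proved that the comultiplication of a locally compact quantum group with projection maps the fixed point algebra $\mathsf{N}$ into a braided tensor product $\mathsf{N}\boxtimes\mathsf{N}$, and that $\mathsf{N}$ is spanned by slices of the braided multiplicative unitary. We give a short proof of both statements in full generality. It uses no crossed products, no Landstad or biduality theorem and no theory of closed quantum subgroups. The analytic part is one lemma about the comultiplication, which we prove from basic properties of the Haar weight and the antipode.
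\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this note is the quantum version of the multiplication rule in a semidirect product. Let us look at the classical situation first. If $G=K\rtimes H$ is a locally compact group, then functions on $K$ are the same as functions on $G$ invariant under right translations by $H$. For such a function $f$ we have
\[
f(kh\cdot k'h')=f(k\cdot hk'h^{-1}),\qquad k,k'\in K,\ h,h'\in H.
\]
So the comultiplication of $G$ maps $\Linf(K)$ into the algebra generated by two copies of $\Linf(K)$, one in the variable $k$ and the other in the twisted variable $hk'h^{-1}$. For quantum groups the two copies need not commute, and the algebra they generate is called a braided tensor product.

For Hopf algebras this phenomenon was discovered by Radford \cite{Rad}. Its $\mathrm{C}^*$-algebraic study began in Roy's thesis \cite{RoyPhd} and was continued in \cite{MRW2,Roy}; braided tensor products of general von Neumann algebras are treated in \cite{DCK}. Our concern is the main result of Kasprzak and So{\l}tan \cite[Theorem 4.7 and Proposition 4.5]{KS}. For a locally compact quantum group $\GG$ with projection onto $\HH$ it says that the algebra $\sN$ of $\HH$-invariant elements satisfies $\Delta_\GG(\sN)\subset\sN\boxtimes\sN$, and that slices of a certain unitary $F$ are dense in $\sN$.

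The proof in \cite{KS} passes through the structure theory of $\Linf(\GG)$. A bicharacter is shown to be a manageable multiplicative unitary, and $\HH$ is shown to be a closed quantum subgroup. A quantum Landstad theorem then exhibits $\Linf(\GG)$ as a crossed product of $\sN$ by $\hh{\HH}^{\mathrm{op}}$, and biduality gives a density criterion for invariant subspaces of $\sN$. These results have their own interest, but we will need none of them. Our starting point is that
\begin{equation}\label{start}
\Delta_\GG(x)=F(x\tens\I)F^*
\end{equation}
holds for \emph{every} $x\in\sN$, for a trivial reason. The second leg of $\Delta_\GG(x)$ therefore lies in any von Neumann algebra containing the second leg of $F$, and by Lemma \ref{counit} so does $x$. The theorem follows at once.

Several ingredients are borrowed. The unitary $F$ and the formula for $(\id\tens\Delta_\GG)F$ come from \cite{RoyPhd,KS}. In \cite{Roy} formula \eqref{start} serves as the definition of the braided comultiplication on the closed span of slices of $F$; we use it in the opposite direction, to locate the elements of $\sN$. The statement of Lemma \ref{counit} is a known consequence of biduality (see Remark \ref{bidual}). We prove it directly, so that no part of the work is left to that theorem.

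We write $\vtens$ for the tensor product of von Neumann algebras and use leg numbering. Subalgebras contain the unit, and closures are ultra-weak. The \emph{slices} of $T\in\B(\cH)\vtens\sP$ are the elements $(\omega\tens\id)T$ with $\omega\in\B(\cH)_*$. They all lie in a von Neumann subalgebra $\sQ\subset\sP$ if and only if $T\in\B(\cH)\vtens\sQ$. Finally $\omega_{\xi,\eta}(b)=\langle b\xi,\eta\rangle$.

The note is organized as follows. Section \ref{prelim} lists the standard facts we quote (Subsection \ref{lcqgs}), proves the analytic lemma (Subsection \ref{subs}) and recalls homomorphisms of quantum groups (Subsection \ref{Hom}). In Section \ref{QGP} we define quantum groups with projection and derive two identities for $F$. Section \ref{braided} contains the main theorem, the density of slices and an example.

\section{Preliminaries}\label{prelim}

\subsection{Locally compact quantum groups}\label{lcqgs}

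Throughout, $\GG$ is a locally compact quantum group in the sense of \cite{KV,KVvN}. We abbreviate $\sM=\Linf(\GG)$, $\hh{\sM}=\Linf(\hh{\GG})$, $\Delta=\Delta_\GG$ and $\cH=L^2(\GG)$. The right and left regular representations are unitaries $W\in\hh{\sM}\vtens\sM$ and $V\in\sM\vtens\B(\cH)$ such that
\[
\Delta(x)=W(x\tens\I)W^*=V^*(\I\tens x)V,\qquad(\id\tens\Delta)W=W_{12}W_{13},\qquad(\Delta\tens\id)V=V_{13}V_{23}.
\]
Let $\varphi$ be the left Haar weight, $\fN=\{m\in\sM\mid\varphi(m^*m)<\infty\}$, $\Lambda\colon\fN\to\cH$ the GNS map and $J$ the modular conjugation. As for any normal semifinite faithful weight, $mJ\Lambda(c)=JcJ\Lambda(m)$ for $m,c\in\fN$. For $\omega\in\B(\cH)_*$ put
\[
L_\omega=(\omega\tens\id)\comp\Delta,\qquad v_\omega=(\omega\tens\id)(V^*).
\]
We will use the following standard facts.
\begin{enumerate}
\item[(A)] If $m\in\fN$, then $L_\omega(m)\in\fN$ and $\Lambda(L_\omega(m))=v_\omega\Lambda(m)$. This is the definition of $V$ (\cite[Section 1]{KVvN}).
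\item[(B)] Let $\delta$ be the modular element. For $a\in\fN$ and $\zeta$ in the dense subspace $D(\delta^{1/2})$ we have $\varphi\bigl((\id\tens\omega_{\zeta,\zeta})\Delta(a^*a)\bigr)=\|\delta^{1/2}\zeta\|^2\varphi(a^*a)$ (\cite[Section 7]{KV}).
\item[(C)] The operators $v_\omega$ form a $\sigma$-strong$^*$ core for the antipode $\hh{S}$ of the dual built from $V$, and $\hh{S}(v_\omega)=(v_{\bar\omega})^*$, where $\bar\omega(b)=\overline{\omega(b^*)}$ (\cite[Section 1]{KVvN}). Since $\hh{S}(\I)=\I$, there is a net $(\mu_i)$ with $v_{\mu_i}\to\I$ and $v_{\bar\mu_i}\to\I$. Thus $\omega_i=\frac12(\mu_i+\bar\mu_i)$ are \emph{hermitian} functionals with $v_{\omega_i}\to\I$ $\sigma$-strongly.
\item[(D)] If $m\in\sM$ and $\Delta(m)=\I\tens m$, then $m$ is a scalar (\cite[Section 2]{MRW}).
\item[(E)] The span of $\sM\hh{\sM}$ is dense in $\B(\cH)$ (\cite[Proposition 2.5]{VV}). Conjugating by the modular conjugations of $\GG$ and $\hh{\GG}$, we get the same for $\sM'\hh{\sM}'$.
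\end{enumerate}
Fact (E) is needed only for Proposition \ref{dense}, and not for Theorem \ref{main}.

\subsection{A substitute for the counit}\label{subs}

If there were a normal counit, the next lemma would follow by applying it to the first leg. We use the functionals $\omega_i$ from (C) instead. They behave like a counit on square-integrable elements, so we first make $x$ square-integrable.

\begin{lemma}\label{counit}
Let $\sQ\subset\sM$ be a von Neumann subalgebra and let $x\in\sM$. If $\Delta(x)\in\B(\cH)\vtens\sQ$, then $x\in\sQ$.
\end{lemma}

\begin{proof}
We may assume that $x=x^*$ and $\|x\|\leq1$. Fix a non-zero positive $a\in\fN$ and put
\[
z=V^*(x\tens a)V,\qquad z_i=(L_{\omega_i}\tens\id)z,\qquad\sP=V^*\bigl(\sQ\vtens\B(\cH)\bigr)V.
\]
It is enough to show that $z\in\sP$. The operators $z$ and $z_i$ are self-adjoint. Moreover $z_i\in\sP$, because
\[
(\Delta\tens\id)z=V_{23}^*\bigl[V_{13}^*(\Delta(x)\tens a)V_{13}\bigr]V_{23}
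\]
and the bracket belongs to $\B(\cH)\vtens\sQ\vtens\B(\cH)$.

Take $c\in\fN$, $\zeta\in D(\delta^{1/2})$ and an orthonormal basis $(e_j)$ of $\cH$, and let $m_j=(\id\tens\omega_{\zeta,e_j})z$. Since $z^2\leq V^*(\I\tens a^2)V=\Delta(a^2)$, fact (B) gives
\[
\sum_j\varphi(m_j^*m_j)=\varphi\bigl((\id\tens\omega_{\zeta,\zeta})(z^2)\bigr)<\infty.
\]
Hence, by (A) and (C), for $u=J\Lambda(c)\tens\zeta$ we have
\[
z_iu=\sum_jJcJ\,v_{\omega_i}\Lambda(m_j)\tens e_j\longrightarrow\sum_jJcJ\,\Lambda(m_j)\tens e_j=zu.
\]
If $u,u'$ are two vectors of this form and $y\in\sP'$, then
\[
\langle yzu,u'\rangle=\lim_i\langle yz_iu,u'\rangle=\lim_i\langle yu,z_iu'\rangle=\langle yu,zu'\rangle=\langle zyu,u'\rangle.
\]
Such vectors span a dense subspace of $\cH\tens\cH$, so $z\in\sP''=\sP$.
\end{proof}

\begin{remark}\label{bidual}
A reader content to quote the biduality theorem may skip the above proof. By \cite[Theorem 2.6(1)]{Vaes}, which goes back to \cite{ES}, for any left action $\alpha$ of $\GG$ on a von Neumann algebra $\sP$ the algebra $\B(\cH)\vtens\sP$ is generated by $\B(\cH)\tens\I$ and $\alpha(\sP)$. Applied to the restriction of $\Delta$ to the left coideal $\sP=\{x\in\sM\mid\Delta(x)\in\sM\vtens\sQ\}$, this gives $\sP\subset\sQ$ (compare \cite[Corollary 2.7]{KS}). The idea of gaining integrability by tensoring with $\B(\cH)$ and conjugating with the regular representation is also taken from that theory.
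\end{remark}

\subsection{Homomorphisms of quantum groups}\label{Hom}

Let $\HH$ be another locally compact quantum group. A \emph{right quantum homomorphism} from $\HH$ to $\GG$ is a normal unital $*$-homomorphism $\vt\colon\sM\to\sM\vtens\Linf(\HH)$ with
\begin{equation}\label{rqh}
(\Delta\tens\id)\comp\vt=(\id\tens\vt)\comp\Delta,\qquad(\id\tens\Delta_\HH)\comp\vt=(\vt\tens\id)\comp\vt.
\end{equation}
The material of this subsection is from \cite[Section 5]{MRW}. We include the arguments because that paper deals with $\mathrm{C}^*$-algebras.

\begin{proposition}\label{bich}
There is a unitary $U\in\hh{\sM}\vtens\Linf(\HH)$, the \emph{bicharacter} of $\vt$, such that for all $x\in\sM$
\[
(\id\tens\vt)W=W_{12}U_{13},\qquad(\id\tens\Delta_\HH)U=U_{12}U_{13},\qquad\vt(x)=U(x\tens\I)U^*.
\]
\end{proposition}

\begin{proof}
Let $T=W_{12}^*\,(\id\tens\vt)W$. The first equation in \eqref{rqh} gives $(\id\tens\Delta\tens\id)T=T_{134}$, so by (D) we have $T=U_{13}$ for a unitary $U$. The second formula follows by applying the second equation in \eqref{rqh} to the second leg of $W$. For the third, note that
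\[
W_{12}\vt(x)_{13}W_{12}^*=(\Delta\tens\id)\vt(x)=(\id\tens\vt)\bigl(W(x\tens\I)W^*\bigr)=W_{12}U_{13}(x\tens\I\tens\I)U_{13}^*W_{12}^*.\qedhere
\]
\end{proof}

The \emph{left counterpart} of $\vt$ is the unique normal unital $*$-homomorphism $\vtL\colon\sM\to\Linf(\HH)\vtens\sM$ with
\begin{equation}\label{left}
(\vt\tens\id)\comp\Delta=(\id\tens\vtL)\comp\Delta.
\end{equation}
It enters the definition of the braided tensor product, and \eqref{left} is all we will use about it. To see that it exists, repeat the first step of the last proof with $V$ in place of $W$. This gives a unitary $\widetilde{U}$ with $(\vt\tens\id)V=V_{13}\widetilde{U}_{23}$, and $\vtL(x)=\widetilde{U}^*(\I\tens x)\widetilde{U}$ satisfies \eqref{left}. As slices of $\Delta(\sM)$ span a dense subspace of $\sM$ (\cite[Proposition 1.4]{KVvN}), equation \eqref{left} determines $\vtL$ and forces its range into $\Linf(\HH)\vtens\sM$.

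\section{Quantum groups with projection}\label{QGP}

\begin{definition}[{\cite[Definition 3.1]{KS}}]
A \emph{projection of $\GG$ onto $\HH$} consists of a right quantum homomorphism $\vt\colon\sM\to\sM\vtens\Linf(\HH)$ and a normal unital $*$-homomorphism $\pi\colon\Linf(\HH)\to\sM$ such that
\begin{equation}\label{proj}
\Delta\comp\pi=(\pi\tens\pi)\comp\Delta_\HH,\qquad\vt\comp\pi=(\pi\tens\id)\comp\Delta_\HH.
\end{equation}
\end{definition}

Fix such a projection for the rest of the note, and define
\[
\sN=\{x\in\sM\mid\vt(x)=x\tens\I\},\qquad\lambda=(\pi\tens\id)\comp\vtL,\qquad Y=(\id\tens\pi)U,\qquad F=WY^*.
\]
The unitary $F\in\hh{\sM}\vtens\sM$ is the \emph{braided multiplicative unitary}. In \cite{KS} the map $\pi$ is shown to be injective and is then dropped from the notation, so that $\lambda$ and $Y$ are written there as $\vtL$ and $U$.

\begin{lemma}\label{Flemma}
We have $F\in\hh{\sM}\vtens\sN$ and
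\begin{subequations}
\begin{align}
(\id\tens\Delta)F&=F_{12}\,(\id\tens\lambda)F,\label{DelF}\\
\Delta(x)&=F(x\tens\I)F^*,\qquad x\in\sN.\label{Delx}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
By \eqref{proj} and Proposition \ref{bich}, $(\id\tens\vt)Y=Y_{12}U_{13}$ and $(\id\tens\Delta)Y=Y_{12}Y_{13}$. Therefore
\[
(\id\tens\vt)F=W_{12}U_{13}U_{13}^*Y_{12}^*=F_{12},\qquad(\id\tens\Delta)F=W_{12}F_{13}Y_{12}^*.
\]
The first equality says that $F\in\hh{\sM}\vtens\sN$. Apply $\id\tens\vt\tens\id$ and $\id\tens\id\tens\vtL$ to the second one. By \eqref{left} the two results agree:
\[
W_{12}U_{13}F_{14}U_{13}^*Y_{12}^*=W_{12}\bigl((\id\tens\vtL)F\bigr)_{134}Y_{12}^*.
\]
So $(\id\tens\vtL)F=U_{12}F_{13}U_{12}^*$. Hence $(\id\tens\lambda)F=Y_{12}F_{13}Y_{12}^*$, and multiplying by $F_{12}$ on the left we get \eqref{DelF}.

If $x\in\sN$, then $x\tens\I$ commutes with $U$ by Proposition \ref{bich}, and hence with $Y$. As $W=FY$, we obtain $\Delta(x)=W(x\tens\I)W^*=F(x\tens\I)F^*$.
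\end{proof}

\section{The braided comultiplication}\label{braided}

\begin{definition}[{\cite[Definition 4.3]{KS}}]
The \emph{braided tensor product} $\sN\boxtimes\sN$ is the von Neumann algebra generated in $\sM\vtens\sM$ by $\sN\tens\I$ and $\lambda(\sN)$.
\end{definition}

\begin{theorem}\label{main}
For any locally compact quantum group $\GG$ with projection onto $\HH$, the comultiplication $\Delta$ maps $\sN$ into $\sN\boxtimes\sN$.
\end{theorem}

\begin{proof}
Consider the von Neumann algebra $\sQ=\{m\in\sM\mid\Delta(m)\in\sN\boxtimes\sN\}$. Since $F\in\hh{\sM}\vtens\sN$, both factors on the right hand side of \eqref{DelF} lie in $\B(\cH)\vtens(\sN\boxtimes\sN)$. Thus $F\in\B(\cH)\vtens\sQ$. For $x\in\sN$ formula \eqref{Delx} now gives $\Delta(x)\in\B(\cH)\vtens\sQ$, and so $x\in\sQ$ by Lemma \ref{counit}.
\end{proof}

The same argument shows that the slices of $F$ generate $\sN$ as a von Neumann algebra. To recover the full result of \cite{KS} it remains to see that no products are needed.

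\begin{proposition}\label{dense}
The slices of $F$ form an ultra-weakly dense subspace of $\sN$.
\end{proposition}

\begin{proof}
Let $\sX\subset\sN$ be the closure of the space of slices of $F$. For $x\in\sN$, $m'\in\sM'$ and $\hh{m}'\in\hh{\sM}'$ we have, by \eqref{Delx},
\[
\Delta(x)(m'\hh{m}'\tens\I)F=(m'\tens\I)\Delta(x)F(\hh{m}'\tens\I)=(m'\tens\I)F(x\hh{m}'\tens\I).
\]
The slices of the right hand side lie in $\sX$. By (E) the same is then true for the slices of $\Delta(x)(b\tens\I)F$ with any $b\in\B(\cH)$. Taking $b$ of rank one we find that $s\sX\subset\sX$ for every slice $s$ of an element of $\Delta(\sN)$. These slices form a self-adjoint set, and by Lemma \ref{counit} the von Neumann algebra they generate contains $\sN$. Thus $\sX$ is a closed left ideal of $\sN$.

Finally let $e$ be a unit vector and $(e_j)$ an orthonormal basis of $\cH$, and put $f_j=(\omega_{e,e_j}\tens\id)F\in\sX$. As $F$ is unitary, $\I=\sum_jf_j^*f_j\in\sX$. Hence $\sX=\sN$.
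\end{proof}

\begin{example}
Let $G=K\rtimes H$ as in Section \ref{intro}, and let $r$ be its right regular representation. Viewed as operator-valued functions on $G$, the unitaries $W$, $Y$ and $F$ send $kh$ to $r_{kh}$, $r_h$ and $r_k$ respectively, while $\lambda(f)(kh,g)=f(hg)$. Formula \eqref{DelF} reads $r_{khk'h^{-1}}=r_k\,r_{hk'h^{-1}}$. Formula \eqref{Delx} says that right translations by $kh$ and by $k$ agree on functions invariant under right translations by $H$. Proposition \ref{dense} is the density in $\Linf(K)$ of the matrix coefficients of the restriction of $r$ to $K$.
\end{example}

\end{document}
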